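# Sobol' and Faure points avoid the corners with exponent two: sharp error rates for singular integrands

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error of quasi-Monte Carlo integration for a function that is singular on the boundary of $(0,1)^s$ depends on how closely the nodes approach the corners. For Halton points the sharp approach exponent is known to be $1$. For Sobol' and Faure points, the available upper bound grows with $s$. We prove that the exponent equals $2$ in every dimension $s\ge2$, for every choice of Sobol' direction numbers and every Faure base. Only $O(\log\log N)$ of the first $N$ points exceed the Halton exponent by a fixed margin, and they lie in finitely many Frobenius families. As a consequence, the worst-case error for singularities of order $A\in(0,1)$ is $O(N^{-1+2A})$, and this order is attained. The estimates may diverge when $A>1/2$, although the integral exists. Discarding the exceptional points restores the rate $O(N^{-1+A+\varepsilon})$.

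**Key words:** quasi-Monte Carlo, Sobol' sequence, Faure sequence, corner avoidance, singular integrands

**MSC codes:** 11K38, 11J61, 65C05, 65D30

## 1 Introduction

We consider quasi-Monte Carlo (QMC) approximations of improper integrals,

$$
I(f)=\int_{(0,1)^s}f(\boldsymbol y)\,d\boldsymbol y,\qquad Q_N(f)=\frac1N\sum_{n=1}^N f(\boldsymbol z_n).
$$

Such integrals arise whenever an expectation over $\mathbb R^s$ is mapped to the cube by inversion. The integrand is then typically unbounded at both ends of every coordinate, and the Koksma–Hlawka inequality gives no information. The usual substitute for bounded variation is the growth condition of Owen [9],

$$
|\partial^v f(\boldsymbol y)|\le\prod_{j=1}^s\rho(y_j)^{-A-\mathbf 1\{j\in v\}}\quad\text{for all }v\subseteq\{1,\dots,s\},\tag{1.1}
$$

where $\rho(t)=\min(t,1-t)$, $0<A<1$ and $\partial^v=\prod_{j\in v}\partial/\partial y_j$.

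Under (1.1), what matters is the hyperbolic distance from the nodes to the corners. For $\boldsymbol c\in[0,1]^s$, put

$$
\delta_{\boldsymbol c}(\boldsymbol y)=\prod_{j=1}^s|y_j-c_j|,\qquad
\delta(\boldsymbol y)=\min_{\boldsymbol c\in\{0,1\}^s}\delta_{\boldsymbol c}(\boldsymbol y)=\prod_{j=1}^s\rho(y_j).
$$

The *avoidance exponent* of a corner $\boldsymbol c$ is

$$
r(\boldsymbol c)=\limsup_{n\to\infty}\frac{\log(1/\delta_{\boldsymbol c}(\boldsymbol z_n))}{\log n},
$$

and $r$ denotes its maximum over all corners. Owen [9] showed that a low-discrepancy sequence has error $O(N^{-1+rA+\varepsilon})$ under (1.1). The corner avoidance problem is to determine $r$ for the sequences in common use.

Sobol' [11] proved that his sequence has exponent $1$ at the origin. Owen [9] studied Halton points, and Hartinger, Kainhofer and Ziegler [5] used the subspace theorem to show that these have $r=1$. The latter paper also treats the origin for generalized Niederreiter sequences. For the Faure sequence it gives subsequences with exponent $2$ at a mixed corner and $3/2$ at $(1,\dots,1)$, so the Halton result does not carry over.

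To our knowledge, matching upper bounds have remained open for both Sobol' and Faure points. Estimating one coordinate at a time gives $r\le s$, which guarantees convergence only for $A<1/s$.

This paper makes three contributions. First, we prove that $r=2$ for all Sobol' and Faure sequences with $s\ge2$. We also show that the exponent $3/2$ above is exact for $b\ge3$, where $b$ is the Faure base. The lower bounds are of the type found in [5], and the new part is the upper bounds. Second, we describe all points that approach a corner unusually closely, and obtain a formula for each $r(\boldsymbol c)$. Third, we determine the worst-case order of the integration error under (1.1).

Our proof uses the description of these sequences as polynomial analogues of the Halton sequence, due to Tezuka [12]; see also [4]. Corner avoidance then becomes a Diophantine question over $\mathbb F_b[x]$, where Roth's theorem is known to fail because of the Frobenius map [7]. We answer it by splitting a polynomial into its components over $\mathbb F_b[x^P]$. This decomposition is classical in the work of Christol [1], and Derksen [2] used it to obtain Frobenius families of solutions for linear recurrences. No theorem from Diophantine approximation is needed.

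Section 2 states the results on corner avoidance, and Section 3 proves them. Section 4 applies them to singular integrands. Section 5 closes with some remarks.

## 2 Main results

Let $b$ be a prime and $\mathbb F=\mathbb F_b$. We identify the integer $n=\sum_i n_ib^i$ with the polynomial $n(x)=\sum_i n_ix^i\in\mathbb F[x]$. Thus $b^{\deg n}\le n<b^{\deg n+1}$ for $n\ge1$. We write $\operatorname{ord}_p$ for the order of vanishing at an irreducible polynomial $p$. Unless stated otherwise, constants may depend on the sequence, $\boldsymbol c$, $A$ and $\varepsilon$, but not on $n$, $N$ or $f$.

Fix distinct monic irreducible polynomials $p_1,\dots,p_s$ of degrees $e_1,\dots,e_s$, and put $E=\sum_je_j$. For each $j$, fix a linear bijection $\phi_j$ from the polynomials of degree less than $e_j$ onto $\mathbb F^{e_j}$. Expand

$$
n(x)=\sum_{t\ge0}a_t\,p_j^t,\qquad\deg a_t<e_j,
$$

and let $z_{n,j}\in[0,1)$ be the number whose base-$b$ digits are the consecutive blocks $\phi_j(a_0),\phi_j(a_1),\dots$. We call $(\boldsymbol z_n)$ a *Halton-type sequence in base $b$*. All points with $n\ge1$ lie in the open cube. The point $\boldsymbol z_0=\boldsymbol 0$ is never used.

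The following known fact covers the sequences of Sobol' [10] and Faure [3].

**Lemma 2.1.** *A Sobol' sequence with arbitrary initial direction numbers is of Halton type in base $2$, with $p_1=x$ and $p_2=x+1$. The Faure sequence in a prime base $b\ge s$ is of Halton type with $p_j=x-(j-1)$ and $\phi_j$ the identity.*

*Proof.* See Appendix A. ∎

Our main theorem is the following.

**Theorem 2.2.** *Let $(\boldsymbol z_n)$ be a Sobol' or Faure sequence. Then*

$$
\delta(\boldsymbol z_n)\ge b^{-(b+2)E^2}\,n^{-2}\qquad\text{for all }n\ge1.\tag{2.1}
$$

*If $s\ge2$, $P$ is a power of $b$ and $n=b^P-1$, then $\delta(\boldsymbol z_n)\le(b-1)n^{-2}$. Hence $r=2$ for every $s\ge2$.*

The next theorem applies to all Halton-type sequences and all rational points. It shows that close approaches are very rare.

**Theorem 2.3.** *Let $(\boldsymbol z_n)$ be of Halton type in base $b$, and let $\boldsymbol c\in[0,1]^s$ have rational coordinates.*

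1. *There is $C>0$ such that $\delta_{\boldsymbol c}(\boldsymbol z_n)\ge C^{-1}n^{-b}$ for all sufficiently large $n$.*
2. *For $\varepsilon\in(0,1]$, the set $\{n:\delta_{\boldsymbol c}(\boldsymbol z_n)<n^{-1-\varepsilon}\}$ has a bounded number of elements in $[M,M^2]$, uniformly in $M\ge2$. In particular, it has $O(\log\log N)$ elements up to $N$.*

**Remark 2.4.** The exponent $b$ in part 1 cannot be lowered. Take the Faure sequence with $s=b$, and $n=b^P$ with $P$ a power of $b$. Since $x^P=(j-1)+p_j^P$, we have $z_{n,j}=(j-1)/b+b^{-P-1}$ for every $j$. Thus $\delta_{\boldsymbol c}(\boldsymbol z_n)=(bn)^{-b}$ for $\boldsymbol c=(0,1/b,\dots,(b-1)/b)$.

We now turn to individual corners $\boldsymbol c\in\{0,1\}^s$. Let $w_j=\phi_j^{-1}(b-1,\dots,b-1)$, and define

$$
\xi_j=\begin{cases}0,&c_j=0,\\[2pt] w_j/(1-p_j),&c_j=1,\end{cases}
\qquad\Delta=\prod_{j=1}^s(1-p_j),\qquad\eta_j=\Delta\xi_j.\tag{2.2}
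$$

Each $\eta_j$ is a polynomial of degree less than $E$. Let $\eta_j^{(i)}\in\mathbb F$ be its coefficient of $x^i$.

For $U=(u_0,\dots,u_{E-1})\in\mathbb F[x]^E$ with $D(U)=\max_i\deg u_i\ge1$, put

$$
a_j(U)=\min_i\operatorname{ord}_{p_j}\bigl(u_i-\eta_j^{(i)}\bigr),\qquad
R(U)=\frac{\sum_je_ja_j(U)}{D(U)}.
$$

We call $U$ *admissible* if $\Delta$ divides $g_P=\sum_{i<E}x^iu_i^P$ for infinitely many powers $P$ of $b$.

**Theorem 2.5.** *For a Halton-type sequence and a corner $\boldsymbol c$,*

$$
r(\boldsymbol c)=\max\Bigl(1,\ \sup_{U\text{ admissible}}R(U)\Bigr).
$$

*If $r(\boldsymbol c)>1$, the supremum is attained. In particular, $r(\boldsymbol c)$ is rational.*

**Corollary 2.6.** *Let $s\ge2$.*

1. *A Sobol' sequence has $r(\boldsymbol c)=2$ whenever $(c_1,c_2)\ne(0,0)$.*
2. *A Faure sequence has $r(\boldsymbol c)=2$ whenever $(c_j,c_{j+1})=(1,0)$ for some $j$.*
3. *A Faure sequence in base $b\ge3$ has $r(1,\dots,1)=3/2$.*

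## 3 Proofs of the main results

The proofs have three steps. We first express the distance to a rational point through congruences. We then bound the total order of those congruences. The last step deduces the results of Section 2.

### 3.1 Step I: From distances to congruences

**Lemma 3.1.** *Let $c_j\in[0,1]$ be rational with denominator $q_j$. There is a set $\Xi_j\subset\mathbb F(x)$ of at most two elements with the following property. If $v=\max_{\xi\in\Xi_j}\operatorname{ord}_{p_j}(n(x)-\xi)$ is finite, then*

$$
|z_{n,j}-c_j|\ge q_j^{-1}b^{-e_j(v+1)}.\tag{3.1}
$$

*For $c_j\in\{0,1\}$ we have $q_j=1$ and $\Xi_j=\{\xi_j\}$ with $\xi_j$ as in (2.2), and moreover*

$$
|z_{n,j}-c_j|\le b^{-e_jv}.\tag{3.2}
$$

*Proof.* The number $c_j$ has at most two base-$b$ expansions $0.d_1d_2\dots$, and each is eventually periodic. Cut one of them into blocks $B_0,B_1,\dots$ of length $e_j$. The $p_j$-adic series $\xi=\sum_t\phi_j^{-1}(B_t)p_j^t$ has eventually periodic coefficients, so it is a rational function. Let $\Xi_j$ consist of these functions. For $c_j\in\{0,1\}$, summing the geometric series gives (2.2).

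By construction, the first $l$ blocks of $z_{n,j}$ are $B_0,\dots,B_{l-1}$ if and only if $\operatorname{ord}_{p_j}(n(x)-\xi)\ge l$. This proves (3.2).

It also shows that no expansion of $c_j$ begins with the first $L=e_j(v+1)$ digits of $z_{n,j}$. Hence $c_j$ lies outside the closed interval of length $b^{-L}$ determined by those digits. The endpoints of this interval are multiples of $b^{-L}$, so they are at distance at least $q_j^{-1}b^{-L}$ from $c_j$. This proves (3.1). ∎

### 3.2 Step II: Bounds for simultaneous congruences

**Lemma 3.2.** *Let $P$ be a power of $b$, and let $\beta_0,\dots,\beta_{P-1}$ be an $\mathbb F$-basis of the polynomials of degree less than $P$. Every $g\in\mathbb F[x]$ has a unique representation*

$$
g=\sum_{i<P}\beta_i\,u_i^P,\qquad u_i\in\mathbb F[x].
$$

*Here $\deg u_i\le(\deg g)/P$, and some $u_i$ is nonconstant if $\deg g\ge P$. If $\eta=\sum_i\lambda_i\beta_i$ with $\lambda_i\in\mathbb F$ and $p^v$ divides $g-\eta$, then $p^{\lfloor v/P\rfloor}$ divides $u_i-\lambda_i$ for every $i$.*

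*Proof.* The map $h\mapsto h^P=h(x^P)$ is an $\mathbb F$-linear ring isomorphism from $\mathbb F[x]$ onto $\mathbb F[x^P]$. For $\beta_i=x^i$, the representation and the degree statements follow by sorting exponents modulo $P$. A change of basis replaces the $u_i$ by invertible $\mathbb F$-linear combinations, which preserves these statements.

For the last assertion, put $a=\lfloor v/P\rfloor$ and write $g-\eta=p^{Pa}h$ with $h=\sum_i\beta_ih_i^P$. Then

$$
\sum_i\beta_i(u_i-\lambda_i)^P=g-\eta=\sum_i\beta_i(p^ah_i)^P.
$$

Uniqueness gives $u_i-\lambda_i=p^ah_i$. ∎

In the next two propositions, $H\ge1$ is an integer, $\eta_1,\dots,\eta_s$ are arbitrary polynomials of degree less than $H$, and $g$ is a polynomial of degree $d\ge H$. We put $v_j=\operatorname{ord}_{p_j}(g-\eta_j)$, which is finite.

**Proposition 3.3.** *We have*

$$
\sum_{j=1}^se_j(v_j+1)\le\kappa d+bHE\tag{3.3}
$$

*with $\kappa=b$. If the nonzero $\eta_j$ are linearly independent over $\mathbb F$, then (3.3) holds with $\kappa=2$.*

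*Proof.* Choose a power $P$ of $b$ with $H\le P<bH$. Since $v_j+1\le P\lfloor v_j/P\rfloor+P$, it suffices to prove

$$
\sum_je_j\lfloor v_j/P\rfloor\le\kappa d/P.\tag{3.4}
$$

If $d<P$, then $v_j\le d<P$ for every $j$, and the left side vanishes.

Suppose $d\ge P$. Choose the basis in Lemma 3.2 so that the coordinates of all $\eta_j$ lie in a set $\Gamma\subseteq\mathbb F$ of size $\kappa$. In general, any basis works with $\Gamma=\mathbb F$. In the independent case, extend the nonzero $\eta_j$ to a basis and take $\Gamma=\{0,1\}$.

Let $u$ be a nonconstant component of $g$ in this basis. By Lemma 3.2, each $p_j^{\lfloor v_j/P\rfloor}$ divides $u-\gamma$ for some $\gamma\in\Gamma$. The $p_j$ are pairwise coprime, so

$$
\prod_jp_j^{\lfloor v_j/P\rfloor}\quad\text{divides}\quad\prod_{\gamma\in\Gamma}(u-\gamma).
$$

The polynomial on the right is nonzero and has degree at most $\kappa d/P$. This proves (3.4). ∎

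Above we took $P$ bounded. Taking $P$ proportional to $d$ reveals the structure of the extremal polynomials.

**Proposition 3.4.** *Let $0<\varepsilon\le1$ and $d\ge2bHE/\varepsilon$. Suppose that $\sum_je_jv_j\ge(1+\varepsilon)d$, and let $P$ be the power of $b$ with*

$$
\frac{\varepsilon d}{2bE}<P\le\frac{\varepsilon d}{2E}.
$$

*Then $g=\sum_{i<H}x^iu_i^P$ for polynomials $u_i$ of degree less than $2bE/\varepsilon$.*

*Proof.* We have $P\ge H$. Apply Lemma 3.2 with the monomial basis. All components of $g$ have degree at most $d/P<2bE/\varepsilon$.

For $i\ge H$, the coefficient of $x^i$ in every $\eta_j$ is zero. Hence $u_i$ is divisible by $\prod_jp_j^{\lfloor v_j/P\rfloor}$. The degree of this product is at least

$$
\frac{(1+\varepsilon)d-PE}{P}\ge\Bigl(1+\frac\varepsilon2\Bigr)\frac dP>\frac dP.
$$

Therefore $u_i=0$ for $i\ge H$. ∎

### 3.3 Step III: The avoidance exponents

*Proof of Theorem 2.2.* Fix a corner $\boldsymbol c$ and use the notation (2.2). Let $m=\deg n$ and $g=\Delta\,n(x)$, so that $d=m+E$. Take $H=E$.

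Proposition 3.3 applies with $\kappa=2$ in both cases. For Sobol' points this holds because $b=2$. For Faure points the nonzero $\xi_j$ are the functions $1/(x-j)$. Their poles are distinct because $s\le b$, so they are linearly independent.

Since $\operatorname{ord}_{p_j}(n(x)-\xi_j)\le v_j$, inequalities (3.1) and (3.3) give

$$
\delta_{\boldsymbol c}(\boldsymbol z_n)\ge b^{-\sum_je_j(v_j+1)}\ge b^{-2m-2E-bE^2}\ge b^{-(b+2)E^2}n^{-2}.
$$

This proves (2.1).

For $n=b^P-1$ we have

$$
n(x)=-(1+x+\dots+x^{P-1})=-(x-1)^{P-1}.
$$

Hence $z_{n,1}=1-b^{-P}$ and $z_{n,2}=(b-1)b^{-P}$, so $\delta(\boldsymbol z_n)\le(b-1)b^{-2P}\le(b-1)n^{-2}$. ∎

*Proof of Theorem 2.3.* Let $\Delta$ now be a common denominator of all elements of $\Xi_1,\dots,\Xi_s$. Choose $H\ge1$ larger than the degree of every polynomial $\Delta\xi$ with $\xi\in\bigcup_j\Xi_j$.

For large $n$, let $\xi_j\in\Xi_j$ attain the maximum in Lemma 3.1. Put $\eta_j=\Delta\xi_j$ and $g=\Delta\,n(x)$. Then $d=\log_bn+O(1)$, and (3.1) gives

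$$
\delta_{\boldsymbol c}(\boldsymbol z_n)\ge C^{-1}b^{-\sum_je_jv_j}.
$$

Part 1 now follows from Proposition 3.3 with $\kappa=b$.

If $\delta_{\boldsymbol c}(\boldsymbol z_n)<n^{-1-\varepsilon}$ and $n$ is large, then $\sum_je_jv_j\ge(1+\varepsilon/2)d$. Proposition 3.4, applied with $\varepsilon/2$, yields

$$
\Delta\,n(x)=\sum_{i<H}x^iu_i^P.\tag{3.5}
$$

Here $(u_i)_{i<H}$ belongs to a finite set independent of $n$, and the power $P$ of $b$ is within a constant factor of $\log n$. For $n\in[M,M^2]$ there are only boundedly many such $P$. Since (3.5) determines $n$, part 2 follows. ∎

*Proof of Theorem 2.5.* We return to the notation (2.2). By (3.1) and (3.2),

$$
\log_b\frac1{\delta_{\boldsymbol c}(\boldsymbol z_n)}=\sum_je_j\operatorname{ord}_{p_j}\bigl(\Delta\,n(x)-\eta_j\bigr)+O(1).\tag{3.6}
$$

For every $l$, the congruence $n(x)\equiv\xi_1\pmod{p_1^l}$ has a nonzero solution of degree at most $le_1$. Hence $r(\boldsymbol c)\ge1$.

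Fix $U$ with $D(U)\ge1$, and let $P\ge E$ be a power of $b$. The nonzero terms of $g_P$ have distinct degrees modulo $P$, so $\deg g_P=PD(U)+O(1)$. We claim that

$$
Pa_j(U)\le\operatorname{ord}_{p_j}(g_P-\eta_j)<Pa_j(U)+E.\tag{3.7}
$$

Indeed,

$$
g_P-\eta_j=p_j^{Pa_j(U)}\sum_{i<E}x^ih_i^P,
$$

where some $h_i$ is not divisible by $p_j$. Let $\theta$ be a root of $p_j$, which is necessarily simple. Modulo $(x-\theta)^P$, the last sum equals $\sum_{i<E}h_i(\theta)^Px^i$. This is a nonzero polynomial of degree less than $E$, so it vanishes at $\theta$ to order less than $E$. This proves (3.7).

If $U$ is admissible, consider the indices given by $n(x)=g_P/\Delta$. By (3.6) and (3.7), the quotient defining $r(\boldsymbol c)$ tends to $R(U)$ along these indices. Thus $r(\boldsymbol c)\ge R(U)$.

Conversely, suppose $r(\boldsymbol c)>1$, and take a subsequence realizing the limit superior. Its large members have the form (3.5) with $H=E$ and with $U$ in a finite set. Pass to a further subsequence on which $U$ is fixed. Since $n\to\infty$, this $U$ is nonconstant and admissible, and $r(\boldsymbol c)=R(U)$. ∎

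*Proof of Corollary 2.6.* In parts 1 and 2, the upper bound is Theorem 2.2. Let $P$ run through the powers of $b$.

For Sobol' points, the nonzero values of $\xi_1$ and $\xi_2$ are $1/(x+1)$ and $1/x$. We have

$$
(x+1)^{P-1}=\frac{1+x^P}{x+1},\qquad x^{P-1}=\frac{1+(x+1)^P}{x}.
$$

Thus $n(x)=c_1(x+1)^{P-1}+c_2x^{P-1}$ has degree $P+O(1)$ and satisfies $\operatorname{ord}_{p_j}(n(x)-\xi_j)\ge P-1$ for $j=1,2$. Part 1 follows from (3.2).

For part 2, use $n(x)=-(x-j)^{P-1}=\xi_j(1-p_j^P)$ in the same way, noting that $p_{j+1}=x-j$.

For part 3, the polynomials $\eta_j=\Delta/(x-j)$ form a basis of the polynomials of degree less than $E=s$. Express $U$ in this basis as $(u_1,\dots,u_s)$. This changes neither $D=D(U)$ nor $a_j=a_j(U)$. Now

$$
\frac{g_P}{\Delta}=\sum_{j=1}^s\frac{u_j^P}{x-j},\qquad
a_j=\min_i\operatorname{ord}_{x=j-1}\bigl(u_i-\mathbf 1\{i=j\}\bigr).
$$

Hence $U$ is admissible if and only if $u_j(j)=0$ for all $j$.

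The choice $u_1=(1-x)^2$, $u_2=x(2-x)$ and $u_j=0$ for $j>2$ is admissible. It has $a_1=1$, $a_2=2$ and $D=2$, so $r(1,\dots,1)\ge3/2$.

Suppose that some admissible $U$ has $S=\sum_ja_j>3D/2$. If all $u_i$ are $b$-th powers, we may take their $b$-th roots without changing admissibility or $R(U)$. We therefore assume that some derivative $u_i'$ is nonzero.

Let $T=\{j:a_j>0\}$. Each $a_j$ is at most $D$, so $|T|\ge2$. For $j\in T$, the polynomial $u_j$ is nonzero and has at least $S-a_j$ zeros, counted with multiplicity. If $|T|\ge3$, choosing $j\in T$ with the smallest $a_j$ gives $D\ge2S/3$, a contradiction. Hence $T=\{j,k\}$.

The polynomials $u_j+u_k-1$ and $u_i$, $i\notin T$, have at least $S>D$ zeros, so they vanish. Consequently $u_j$ has degree $D$ and $u_j'\ne0$. This derivative has at least $(a_j-1)+(a_k-1)$ zeros, which gives $S\le D+1$. Together with $S>3D/2$, this forces $D=1$.

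The linear polynomial $u_j$ vanishes at both $k-1$ and $j$, so $k\equiv j+1\pmod b$. By symmetry, $j\equiv k+1\pmod b$. This is impossible for $b\ge3$, and Theorem 2.5 completes the proof. ∎

## 4 Application to singular integrands

### 4.1 The worst-case error

Let $\mathcal G_A$ be the class of functions on $(0,1)^s$ whose derivatives $\partial^vf$ are continuous and satisfy (1.1). Define

$$
e_N(A)=\sup_{f\in\mathcal G_A}|Q_N(f)-I(f)|,\qquad
\mathcal E_\varepsilon=\{n\ge1:\delta(\boldsymbol z_n)<n^{-1-\varepsilon}\}.
$$

We use two classical facts [8]. The star discrepancy $D_N^*$ of $N$ consecutive Sobol' or Faure points starting at $\boldsymbol z_1$ is $O((\log N)^s/N)$. Also, if $g$ has continuous mixed derivatives and compact support in $(0,1)^s$, the Koksma–Hlawka inequality reads

$$
|Q_N(g)-I(g)|\le D_N^*\,\|\partial^{\{1,\dots,s\}}g\|_{L^1}.\tag{4.1}
$$

**Theorem 4.1.** *Let $(\boldsymbol z_n)$ be a Sobol' or Faure sequence with $s\ge2$, and let $A,\varepsilon\in(0,1)$. Uniformly in $f\in\mathcal G_A$ and $N\ge3$,*

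$$
Q_N(f)-I(f)=\frac1N\sum_{n\in\mathcal E_\varepsilon,\ n\le N}f(\boldsymbol z_n)+O\bigl(N^{-1+(1+\varepsilon)A}(\log N)^{2s}\bigr).\tag{4.2}
$$

*The sum has $O(\log\log N)$ terms, and*

$$
0<\limsup_{N\to\infty}N^{1-2A}e_N(A)<\infty.\tag{4.3}
$$

*Moreover, $Q_N(f)\to I(f)$ for every $f\in\mathcal G_A$ if and only if $A<1/2$. For $A>1/2$, there is $f\in\mathcal G_A$ for which $Q_N(f)$ is unbounded.*

*Proof.* The bound on the number of terms is Theorem 2.3, applied to each corner. For (4.2) we cut off the integrand near the boundary, in the spirit of [9, 11].

Choose a smooth nonincreasing function $\psi$ that equals $1$ on $[0,1/2]$ and $0$ on $[1,\infty)$. For $l\ge0$, put

$$
\chi_l(t)=\psi(2^l\rho(t))-\psi(2^{l+1}\rho(t)).
$$

These functions are nonnegative, continuously differentiable, and sum to $1$ on $(0,1)$. The function $\chi_l$ is supported where $2^{-l-2}\le\rho(t)\le2^{-l}$, and $|\chi_l'|\le C2^l$.

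For $\boldsymbol l\in\mathbb N_0^s$, let $|\boldsymbol l|=\sum_jl_j$ and $f_{\boldsymbol l}(\boldsymbol y)=f(\boldsymbol y)\prod_j\chi_{l_j}(y_j)$. Its support has measure at most $C2^{-|\boldsymbol l|}$. The product rule and (1.1) give

$$
\|f_{\boldsymbol l}\|_{L^1}\le C2^{(A-1)|\boldsymbol l|},\qquad
\|\partial^{\{1,\dots,s\}}f_{\boldsymbol l}\|_{L^1}\le C2^{A|\boldsymbol l|}.
$$

Set $L=\lceil(1+\varepsilon)\log_2N\rceil$ and $g=\sum_{|\boldsymbol l|\le L}f_{\boldsymbol l}$. Summing these estimates and using (4.1), we obtain

$$
|I(f)-I(g)|\le CL^s2^{(A-1)L},\qquad
|Q_N(g)-I(g)|\le CL^s2^{AL}\frac{(\log N)^s}{N}.
$$

Both bounds are within the remainder in (4.2).

If $n\le N$ and $f(\boldsymbol z_n)\ne g(\boldsymbol z_n)$, then $\boldsymbol z_n$ lies in the support of some $f_{\boldsymbol l}$ with $|\boldsymbol l|>L$. Hence $\delta(\boldsymbol z_n)<2^{-L}\le n^{-1-\varepsilon}$, so $n\in\mathcal E_\varepsilon$. It follows that

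$$
Q_N(f)-\frac1N\sum_{n\in\mathcal E_\varepsilon,\ n\le N}f(\boldsymbol z_n)
=Q_N(g)-\frac1N\sum_{n\in\mathcal E_\varepsilon,\ n\le N}g(\boldsymbol z_n).
$$

On the support of $g$ we have $\delta\ge2^{-L-2s}$, so $|g|\le C2^{AL}$. The last term is therefore $O(N^{-1}2^{AL}\log\log N)$. This proves (4.2).

By (2.1), $|f(\boldsymbol z_n)|\le Cn^{2A}$. Theorem 2.3 shows that $\mathcal E_\varepsilon$ has $O(1)$ elements in $[\sqrt N,N]$ and $O(\log\log N)$ elements below $\sqrt N$. The sum in (4.2) is thus

$$
O(N^{2A}+N^A\log\log N)=O(N^{2A}).
$$

Since $\varepsilon<1$, this proves the upper bound in (4.3).

For the lower bound, take

$$
f_*(\boldsymbol y)=\prod_j\bigl(y_j(1-y_j)\bigr)^{-A}.
$$

A fixed positive multiple of $f_*$ belongs to $\mathcal G_A$, and $f_*\ge\delta^{-A}$. Let $N=b^P-1$, where $P$ is a large power of $b$. By Theorem 2.2, $N\in\mathcal E_\varepsilon$ and $f_*(\boldsymbol z_N)\ge cN^{2A}$ with $c>0$. All terms of the sum in (4.2) are positive, so

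$$
Q_N(f_*)-I(f_*)\ge(c-o(1))N^{-1+2A}.
$$

This proves (4.3) and the remaining assertions. ∎

**Remark 4.2.** By (4.2), omitting the terms with $n\in\mathcal E_\varepsilon$ from $Q_N$ gives a convergent rule for every $A<1$, provided $(1+\varepsilon)A<1$. The test $\delta(\boldsymbol z_n)<n^{-1-\varepsilon}$ takes $O(s)$ operations and does not involve $f$ or $A$.

The resulting exponent is arbitrarily close to the best possible for these nodes. Indeed, $\rho(z_{n,1})\ge1/(bN)$ for $1\le n\le N$. Let $l$ be the least integer with $2^{-l}<1/(bN)$. Then $f_*(\boldsymbol y)\chi_l(y_1)$ vanishes at every node, has integral of order $N^{-1+A}$, and lies in a fixed multiple of $\mathcal G_A$.

**Remark 4.3.** For Sobol' points, the loss is not confined to isolated sample sizes. The exceptional indices $n_k=2^{2^k}-1$ satisfy $n_{k+1}\sim n_k^2$. For fixed $t\in[1,2)$ and $N=\lceil n_k^t\rceil$, formula (4.2) with small $\varepsilon$ shows that the error for $f_*$ is at least of order $N^{-1+2A/t}$.

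### 4.2 Gaussian integrals

Let $\Phi$ and $\varphi$ be the standard normal distribution function and density.

**Corollary 4.4.** *Let $s\ge2$, $0<a<1/2$ and $X\sim N(0,I_s)$. Estimate $\mathbb E\exp(a\|X\|^2)$ by applying $\Phi^{-1}$ coordinatewise to $N$ Sobol' or Faure points. If $a<1/4$, the error is $O(N^{-1+4a})$. If $a>1/4$, the estimates are unbounded.*

*Proof.* The integrand is $\prod_jh(y_j)$, where $h(t)=\exp(a\Phi^{-1}(t)^2)$. The inequalities $\Phi(-y)\le e^{-y^2/2}$ and $y\Phi(-y)\le\varphi(y)$ for $y\ge0$ give

$$
h\le\rho^{-2a},\qquad|h'|\le2a\,\rho^{-2a-1}.
$$

The integrand therefore belongs to $\mathcal G_{2a}$, and (4.3) gives the first assertion.

We also have $h\ge1$, and $h(t)=\rho(t)^{-2a+o(1)}$ as $\rho(t)\to0$. For $N=b^P-1$, the last node alone contributes at least $N^{-1+4a-o(1)}$ to the estimate. All other terms are positive. ∎

The threshold $a=1/4$ is exactly where the variance of this integrand becomes infinite.

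## 5 Concluding remarks

Sobol' and Faure sequences have corner avoidance exponent $2$ in every dimension $s\ge2$. Under the growth condition (1.1), they converge precisely when $A<1/2$, while Halton points converge for all $A<1$. The difference comes from $O(\log\log N)$ points, which are easy to recognize and remove.

Some finer questions remain. Theorem 2.5 characterizes the exponent at every corner, but it is not a finite procedure for deciding whether a given corner has exponent $1$. We have not optimized the dependence of (2.1) on $E$. For general Halton-type sequences in odd bases, we do not know whether the bound $b$ of Theorem 2.3 can be attained at a corner.

## Appendix A. Proof of Lemma 2.1

The first Sobol' coordinate is the van der Corput sequence, which corresponds to $p_1=x$. Any other coordinate is defined by a primitive polynomial

$$
p=x^e+\alpha_1x^{e-1}+\dots+\alpha_{e-1}x+1
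$$

and direction numbers $v_k=m_k/2^k$, where $m_k<2^k$ is odd. The values $m_1,\dots,m_e$ are free. For $k>e$,

$$
v_k=\alpha_1v_{k-1}\oplus\dots\oplus\alpha_{e-1}v_{k-e+1}\oplus v_{k-e}\oplus2^{-e}v_{k-e},
$$

where $\oplus$ is digitwise addition modulo $2$. The second coordinate uses $p=x+1$.

Let $Z$ be the linear map from $\mathbb F_2[x]$ to digit sequences with $Z(x^{k-1})=v_k$. The $n$-th value of the coordinate is $Z(n(x))$. The recurrence says that $Z(ph)=2^{-e}Z(h)$ for every monomial $h$, and hence for every polynomial $h$.

Because $m_1,\dots,m_e$ are odd, $Z$ restricts to a triangular bijection $\phi$ from the polynomials of degree less than $e$ onto the first $e$ digits. Therefore $Z(\sum_ta_tp^t)$ has digit blocks $\phi(a_0),\phi(a_1),\dots$, as required.

For the Faure sequence, digit $i+1$ of coordinate $j$ is

$$
\sum_{k\ge i}\binom ki(j-1)^{k-i}n_k\pmod b.
$$

This is the coefficient of $(x-(j-1))^i$ in the expansion of $n(x)$. ∎
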